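\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\g}{\gamma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\card}{\operatorname{card}}
\allowdisplaybreaks

\begin{document}

\title{\bf\large Sharp Rates of Normal Approximation for Geometric Statistics with Mixing Score Sums}
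\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cong, Xia and Yukich \cite{CXY} bounded the Wasserstein distance between a standardized geometric statistic and the normal law under a weak covariance condition, called mixing of score sums. For a window of volume $\lambda$, variance of order $\lambda$ and exponential mixing, their rate is $(\log\lambda)^{3d}\lambda^{-1/2}$. We show that with more than three moments the rate is
$$(\log\lambda)^{d/2}\,(\lambda\log\log\lambda)^{-1/2},$$
and that this order is attained. In particular, the rate $\lambda^{-1/2}$ is false under this condition. With exactly three moments the optimal power of the logarithm is $2d$. Under sufficiently fast polynomial mixing, with more than six moments, we find the exact polynomial loss. With more than four moments we also extend the central limit theorem from variances $\Omega(\lambda^\nu)$, $\nu>2/3$, to all $\nu>1/2$, and we show that it does not extend to all $\nu>0$.
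\end{abstract}

\noindent\textit{Key words and phrases:} Wasserstein distance; Stein's method; marked point process; mixing of score sums; optimal rate.

\vskip6pt\noindent\textit{AMS 2020 Subject Classification:} Primary 60F05, Secondary 60D05; 60G55; 60G60.

\section{Introduction and main results}

Let $\cP$ be a stationary point process in $\R^d$ whose points carry marks $M_x$, and let $\hat\cP$ be the marked process. Points and marks may be dependent. Many statistics of such a model, observed in a cube $\Gamma_\lambda$ of volume $\lambda$, are sums of scores,
$$H_\lambda=\sum_{x\in\cP\cap\Gamma_\lambda}\xi((x,M_x),\hat\cP,\Gamma_\lambda).$$

B{\l}aszczyszyn, Yogeshwaran and Yukich \cite{BYY19,BYY26} proved qualitative central limit theorems for $H_\lambda$ under fast decay of correlations. Cong and Xia \cite{CX23} obtained rates under a total variation mixing condition on the input. Cong, Xia and Yukich \cite{CXY} then isolated a much weaker hypothesis: the sum of the scores over a box, and its square, should be nearly uncorrelated with functions of the sum over a distant set. They verified it for models ranging from determinantal processes to interacting diffusions.

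Their main theorem differs in three ways from what one might hope for. It loses a logarithmic factor under exponential mixing, it loses a power of $\lambda$ under polynomial mixing, and it needs $\Var H_\lambda$ to grow faster than $\lambda^{2/3}$. In this paper we keep the mixing hypothesis unchanged and improve the theorem in all three respects. We also show that none of the three restrictions can be removed altogether. For variances of volume order, and given enough moments, our bounds on the first two losses are matched by examples up to constant factors.

\subsection{Terminology}

The framework is that of \cite{CXY}. The ground process $\cP$ is simple and stationary, with finite positive intensity. The marks take values in a measurable space, $\xi$ is real and measurable, and $\Gamma_\lambda=[-\lambda^{1/d}/2,\lambda^{1/d}/2]^d$. Scores vanish outside $\Gamma_\lambda$. Writing $\E_x$ for Palm expectation, we assume throughout that
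\begin{equation}\label{mom}
\E\,\card(\cP\cap\Gamma_1)^{p_1}<\infty,\qquad \sup_{\lambda}\sup_{x\in\Gamma_\lambda}\E_x|\xi((x,M_x),\hat\cP,\Gamma_\lambda)|^{p_2}<\infty
\end{equation}
for some $p_1,p_2\in[1,\infty)$ such that
$$p:=\frac{p_1p_2}{p_1+p_2-1}\ge3 .$$
A model has \emph{all moments} if \eqref{mom} holds for all $p_1,p_2$. Let $H_{\lambda,A}$ be the sum of the scores over $\cP\cap A$, and put
$$S_A=H_{\lambda,A}-\E H_{\lambda,A},\qquad\sigma_\lambda^2=\Var H_\lambda,\qquad Z_\lambda=(H_\lambda-\E H_\lambda)/\sigma_\lambda .$$
The variable $Z$ is standard normal, and $d_W(X,Y)=\sup|\E\phi(X)-\E\phi(Y)|$, the supremum being over $1$-Lipschitz $\phi$. For functions, $\|\cdot\|$ is the supremum norm.

Let $\cH_1$ be the class of open axis-parallel hyperrectangles with all sides at least $1$. Let $\cH_2$ consist of these and of the unions of two incident members of $\cH_1$; our upper bounds only use pairs which share a piece of a face. Let $\cF_2=\{g:\|g\|\vee\|g'\|\le1\}$, and let $\cF_1$ be $\cF_2$ with the identity function added. The Euclidean distance between sets is $d(A,B)$.

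\begin{defi}\label{def}(mixing of score sums, \cite[Definition 1.4]{CXY})
The score sums satisfy exponential mixing if there are $\g_0,\dots,\g_3>0$ such that, for all large $\lambda$,
\begin{equation}\label{mix}
|\cov(S_A^j,g(S_B))|\le\g_1(\diam(A)^{\g_0}\vee1)(\diam(B)^{\g_0}\vee1)\,\e^{-\g_2d(A,B)}
\end{equation}
whenever $j\in\{1,2\}$, $g\in\cF_j$, $A\in\cH_j$, the set $B\subset\Gamma_\lambda$ is a finite disjoint union of members of $\cH_1$, and
\begin{equation}\label{sep}
d(A,B)\ge\g_3[\log(\diam(A)\vee\diam(B))\vee1].
\end{equation}
Polynomial mixing is defined likewise, with $d(A,B)^{-\g_2}$ in place of $\e^{-\g_2d(A,B)}$.
\end{defi}

\subsection{Quantitative CLTs under mixing of score sums}

Suppose that $\sigma_\lambda^2=\Omega(\lambda^\nu)$ with $\nu>2/3$. Theorem 1.6 of \cite{CXY} bounds $d_W(Z_\lambda,Z)$ by $O((\log\lambda)^{3d}\lambda^{1-3\nu/2})$ under exponential mixing. Under polynomial mixing it gives $O(\lambda^{1-3\nu/2+\tau})$, provided
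$$\tau:=\frac32\left(\frac{2\nu d+2\g_0}{3d+\g_2}\vee\frac{\nu d+2\g_0}{3d+\g_2-\g_0}\right)<\frac{3\nu}2-1 .$$
Our upper bounds are as follows.

\begin{thm}\label{thmE}(rates under exponential mixing)
Assume \eqref{mom}, exponential mixing, and $\sigma_\lambda^2=\Omega(\lambda^\nu)$ for some $\nu>0$.
\begin{description}
\item{(a)} If $p\ge3$, then $d_W(Z_\lambda,Z)=O\big((\log\lambda)^{2d}\lambda^{1-3\nu/2}\big)$.
\item{(b)} If $p>3$, then
$$d_W(Z_\lambda,Z)=O\left(\frac{(\log\lambda)^{d/2}}{\sqrt{\log\log\lambda}}\,\lambda^{1-3\nu/2}\right).$$
\item{(c)} If $p>4$, then $d_W(Z_\lambda,Z)=O\big((\log\lambda)^{d/2}\lambda^{1/2-\nu}\big)$. In particular, $Z_\lambda$ is asymptotically normal when $\nu>1/2$.
\end{description}
\end{thm}

\begin{thm}\label{thmP}(rates under polynomial mixing)
Assume \eqref{mom}, polynomial mixing, and $\sigma_\lambda^2=\Omega(\lambda^\nu)$ for some $\nu>0$.
\begin{description}
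\item{(a)} If $p\ge3$ and $\g_2>\g_0$, then $d_W(Z_\lambda,Z)=O(\lambda^{1-3\nu/2+\tau_1})$, where
$$\tau_1:=\frac{2\nu d+2\g_0}{2d+\g_2}\vee\frac{\nu d+2\g_0}{2d+\g_2-\g_0}<\tau .$$
\item{(b)} If $p>6$ and $\g_2$ exceeds a constant depending only on $d,p,\g_0$, then
$$d_W(Z_\lambda,Z)=O\big(\lambda^{1-3\nu/2+\tau_*}\big),\qquad\tau_*:=\frac{\g_0}{2\g_2-d}.$$
\item{(c)} If $p>4$, $\varepsilon\in(0,1)$ and $\g_2$ exceeds a constant depending only on $d,p,\g_0,\varepsilon$, then $d_W(Z_\lambda,Z)=O(\lambda^{1/2-\nu+\varepsilon})$.
\end{description}
\end{thm}

\subsection{Optimality}

\begin{thm}\label{thmL}(lower bounds)
\begin{description}
\item{(a)} For each $d\ge1$ there is a model with all moments, exponential mixing and $\sigma_\lambda^2\sim\lambda$, for which
$$d_W(Z_\lambda,Z)=\Omega\left(\frac{(\log\lambda)^{d/2}}{\sqrt{\lambda\log\log\lambda}}\right).$$
\item{(b)} Let $\g_0\ge3d/2$ and $\g_2>\g_0+d/2$. There is a model with Poisson ground process, bounded scores, polynomial mixing with these exponents and $\sigma_\lambda^2\sim\lambda$, for which $d_W(Z_\lambda,Z)=\Omega(\lambda^{-1/2+\tau_*})$.
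\item{(c)} Fix $p_1,p_2$ with $p\ge3$. There is a model with \eqref{mom}, exponential mixing and $\sigma_\lambda^2=\Omega(\lambda^{2/p})$, for which $Z_\lambda$ does not converge in law to $Z$. If $p=3$ and $\nu\in(2/3,1]$, there is a model with \eqref{mom}, exponential mixing and $\sigma_\lambda^2\sim\lambda^\nu$, for which $d_W(Z_\lambda,Z)\ge(\log\lambda)^{2d-o(1)}\lambda^{1-3\nu/2}$ along a sequence $\lambda\to\infty$.
\item{(d)} Let $d\ge4$ and $0<\nu<(d-3)/(4d)$. There is a model with all moments, exponential mixing and $\sigma_\lambda^2\sim\lambda^\nu$, for which $Z_\lambda$ has a non-normal limit.
\end{description}
\end{thm}

\begin{re}
\begin{description}
\item{(i)} (what is sharp) For $\nu=1$, Theorem~\ref{thmE}~(b) gives the exact worst-case order. So does Theorem~\ref{thmP}~(b) when $\g_0\ge3d/2$; in all the polynomially mixing applications of \cite{CXY} one has $\g_0\ge2d$. The power $2d$ in Theorem~\ref{thmE}~(a) is optimal for $p=3$. The threshold $1/2$ in Theorem~\ref{thmE}~(c) is the smallest one valid for all $p>4$.
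\item{(ii)} (what is not settled) For fixed $p>3$ we do not determine the optimal rate when $\nu<1$, nor the exact threshold for $\nu$. We do not claim that Theorem~\ref{thmP}~(a) is sharp.
\item{(iii)} (applications) The corollaries and applications in \cite{CXY} are proved by verifying Definition~\ref{def}. Theorems~\ref{thmE} and~\ref{thmP} can therefore be substituted in them, subject to the stated conditions on $p$ and $\g_2$. Theorem~\ref{thmL} concerns the general hypothesis, and gives no lower bound for those particular models. Its examples use the fact that the framework allows window-dependent scores and non-stationary marks.
\end{description}
\end{re}

\subsection{Comparison with the literature}

\noindent(i) (Stronger forms of weak dependence) For strongly mixing fields on $n$ sites, Takahata \cite{Ta} obtained the rate $(\log n)^dn^{-1/2}$. The Wasserstein rate $n^{-1/2}$ is known under sufficiently fast strong mixing; see Sunklodas \cite{Su} and Liu and Austern \cite{LA}. It is also known for weakly dependent functions of i.i.d.\ sequences (Jirak \cite{Ji}) and for localizing scores on Poisson input (Trauthwein and Yukich \cite{TY}). These results use mixing of $\sigma$-algebras or an underlying independent structure. Definition~\ref{def} provides neither, and Theorem~\ref{thmL}~(a) shows that their conclusion fails under it.

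\vskip4pt\noindent(ii) (Methods) Like \cite{CXY}, we use Stein's method \cite{St} with nested neighborhoods, in the manner of \cite{BKR}. Parts (a) of Theorems~\ref{thmE} and~\ref{thmP} come from the argument of \cite{CXY} with a more careful use of H\"older's inequality. The other parts need more.

For Theorem~\ref{thmE}~(b) we prove that nearby block sums are jointly almost Gaussian. Since \eqref{mix} only sees unweighted sums, we produce positive weights by random thinning and negative weights by analytic continuation. The differential inequality for characteristic functions used there goes back to Tikhomirov \cite{Ti}. For Theorem~\ref{thmP}~(b) we let the block size depend on the frequency of the test function. Parts (c) rest on a cancellation of third order terms, similar to the symmetry argument for exchangeable pairs (see, e.g., \cite{FK}). The first two examples impose a global constraint which is almost invisible locally. This idea is familiar from parity constructions of tuplewise independent fields, as in Bradley \cite{Br}.

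\section{Auxiliary results and the proofs of the upper bounds}

We take $\lambda$ large and write $\sigma=\sigma_\lambda\ge1$. The constants $C,c>0$ may change from line to line. They do not depend on $\lambda$, nor on the sets, scales and test functions involved.

\subsection{Covariance and moment bounds}

Put $L=\lfloor\lambda^{1/d}\rfloor$ and $n=L^d$, and divide $\Gamma_\lambda$ into congruent cubic cells indexed by $\Lambda=\{1,\dots,L\}^d$. Their sides lie in $[1,2)$, and almost surely their boundaries contain no points. Let $X_i$ be the centered score sum of cell $i$. By \cite[Lemma 2.2]{CXY}, which is an application of H\"older's inequality, \eqref{mom} implies $\|X_i\|_p\le C$.

In this section sets are subsets of $\Lambda$, $S_B=\sum_{i\in B}X_i$ and $S=S_\Lambda$. A \emph{box} is a product of integer intervals, and distances are taken in the maximum norm $|\cdot|$. Put $\|g\|_*=\|g\|+\|g'\|$. Define $\delta(D,\rho)$ to be $D^{\g_0}\e^{-\g_2\rho}$ under exponential mixing and $D^{\g_0}\rho^{-\g_2}$ under polynomial mixing.

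\begin{lma}\label{cov}(consequences of mixing)
There is $C_0$ with the following property. Let a box $R$ with sides at most $a$ and a set $B$ lie in a cube of side $D\ge2$, at distance at least $\rho\ge C_0\log D$ from each other. Let $i\in R$, let $A,A'\subset R$ be boxes, and write $\delta=\delta(D,\rho)$.
\begin{description}
\item{(a)} We have $|\E X_iS_B|\le C\delta$, $|\E X_ig(S_B)|\le C\delta\|g\|_*$, and
$$|\cov(S_AS_{A'},g(S_B))|\le Ca^{\g_0}\delta\|g\|_* .$$
\item{(b)} Fix $q\in[2,p)$. Let $(V,j)$ be $(X_i,1)$ or $(S_AS_{A'},2)$. If $|g(x)|+|g'(x)|\le(1+|x|)^{q-j}$, then $|\cov(V,g(S_B))|\le CD^{dp+\g_0}\delta^{1-q/p}$.
\end{description}
\end{lma}

\noindent{\it Proof.} (a) For large $C_0$, condition \eqref{sep} holds for the corresponding unions of cells. The first two bounds are then cases of \eqref{mix}.

For the third, suppose first that $A\subset A'$, as in \cite[Lemma 2.4]{CXY}. Split $A'\setminus A$ into at most $2d$ boxes $A''$, each touching a face of $A$. Then apply \eqref{mix} to $S_A^2$ and to the squares in $2S_AS_{A''}=S_{A\cup A''}^2-S_A^2-S_{A''}^2$. In general, cut $A$ and $A'$ into at most $3^d$ boxes each, so as to reduce to the case where corresponding sides are equal or disjoint. An interval disjoint from an interval $I$ is the difference of two intervals containing $I$. Hence $S_{A'}$ is a signed sum of at most $2^d$ sums over boxes lying between $A$ and $R$, and the first case applies.

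(b) If $\delta>1$, H\"older's inequality suffices. Otherwise put $M=\delta^{-1/p}$, and cut $g$ off smoothly between $|x|=M$ and $|x|=2M$. The resulting $g_M$ has $\|g_M\|_*\le CM^q$, and so contributes at most $CD^{\g_0}M^q\delta$. Also $|g-g_M|\le M^{q-p}(1+|x|)^{p-j}$, so by H\"older's inequality $g-g_M$ contributes at most $CD^{dp}M^{q-p}$. \qed

\vskip6pt
We say that mixing is \emph{fast} if it is exponential, or polynomial with $\g_2$ above a threshold. The threshold will be raised finitely many times. It depends only on $d,p,\g_0$, and on $\varepsilon$ if a statement contains one. Given $\alpha,K>0$, fast mixing makes the bounds of Lemma~\ref{cov} of order $D^{-K}$ (times $\|g\|_*$, where this appears) as soon as $\rho\ge D^\alpha$. Under exponential mixing it is enough that $\rho\ge C_K\log D$. We call such terms \emph{negligible}; they will only be multiplied by fixed powers of $D$.

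Under fast mixing, \eqref{mix} for two cells gives
\begin{equation}\label{two}
|\E X_iX_j|\le C(1+|i-j|)^{-d-2},\qquad\text{so that}\qquad \Big\|\sum_iw_iX_i\Big\|_2^2\le C\sum_iw_i^2,\quad\sigma^2\le Cn .
\end{equation}

We shall use the following blocks. Given a box $Q$ and an integer $r$, cut each side of $Q$ into consecutive intervals of length $r$, the last of which may be shorter. The resulting blocks are indexed by the points $k$ of a box in $\Z^d$, and blocks with $|k-l|\ge2$ are more than $r$ apart. Let $Y_k$ be the sum over block $k$, and put
$$U_k=\sum_{|l-k|\le2}Y_l,\qquad V_k=\sum_{|l-k|\le3}Y_l .$$
Except in the next proof, $Q=\Lambda$ and $r\le L$. We then write $m=r^d$, and $N\le2^dn/m$ is the number of blocks.

\begin{lma}\label{ros}(moments of sums over boxes)
Assume fast mixing and fix $q\in(3,p)$. Then $\|S_Q\|_q\le Cr^{d/2}$ for every box $Q$ with sides at most $r$.
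\end{lma}

\noindent{\it Proof.} We may assume that $r$ is large. Divide $Q$ into blocks of side $\rho=\lceil r^{1/6}\rceil$, and put $\phi(x)=x|x|^{q-2}$. Then $\E|S_Q|^q=\sum_k\E Y_k\phi(S_Q)$, and
$$|Y_k(\phi(S_Q)-\phi(S_Q-U_k))|\le C(Y_k^2+U_k^2)\big(|S_Q-V_k|^{q-2}+|U_k|^{q-2}+|V_k|^{q-2}\big).$$
By Lemma~\ref{cov}~(b) with $D=r$, both $\E Y_k\phi(S_Q-U_k)$ and $\cov(Y_k^2+U_k^2,|S_Q-V_k|^{q-2})$ are negligible. By \eqref{two}, $\E(Y_k^2+U_k^2)\le C\rho^d$. The $L^q$ norms of $Y_k,U_k,V_k$ are trivially at most $C\rho^d$. There are at most $C(r/\rho)^d$ blocks, so
$$\|S_Q\|_q^q\le Cr^d\|S_Q\|_q^{q-2}+Cr^d\rho^{dq}.$$
The last term is at most $Cr^{dq/2}$, and the claim follows. \qed

\subsection{Stein's method and the proofs of parts (a)}

Put $\cA f=\E[Sf(S)-\sigma^2f'(S)]$. After rescaling and mollifying, the standard bounds on the solution of Stein's equation \cite[Lemma 2.4]{CGS} give
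\begin{equation}\label{stein}
\sigma\,d_W(Z_\lambda,Z)\le\sup_{f\in\cF}|\cA f|,\qquad\cF:=\{f\in C^2(\R):\|f^{(j)}\|\le2\sigma^{-j},\ j=0,1,2\}.
\end{equation}
By Taylor's formula, for real $s,y,u,v,c$,
\begin{equation}\label{id}
yf(s)-cf'(s)=yf(s-u)+(yu-c)f'(s-v)+R_f(s;y,u,v,c),
\end{equation}
where
\begin{equation}\label{rem}
R_f(s;y,u,v,c)=\int_0^1\big\{(yu-c)vf''(s-wv)-(1-w)yu^2f''(s-wu)\big\}\,\mathrm{d}w .
\end{equation}

\begin{lma}\label{cell}(Stein bound for an arbitrary set of cells)
If $B$ lies in a cube of side $D\ge2$ and $\rho\ge C_0\log D$, then
$$\big|\E[S_Bf(S_B)-\Var(S_B)f'(S_B)]\big|\le C\card(B)\Big\{\rho^{2d}\|f''\|+\delta(D,\rho)\big(\|f\|_*+\rho^{\g_0+d}\|f'\|_*\big)\Big\}.$$
If $B=\Lambda$, then $\rho^{\g_0+d}$ may be replaced by $\rho^{\g_0}$.
\end{lma}

\noindent{\it Proof.} For $i\in B$ use \eqref{id} with $s=S_B$ and $y=X_i$. Let $u$ and $v$ be the sums over the sites of $B$ within distance $\rho$ and $2\rho$ of $i$, and let $c=\E X_iu$. H\"older's inequality gives $\E|R_f|\le C\rho^{2d}\|f''\|$. Lemma~\ref{cov}~(a) bounds $c-\E X_iS_B$ and the expectations of the other two terms on the right of \eqref{id}. For the term containing $yu-c$, we split $u$ into $O(\rho^d)$ single cells. This is unnecessary if $B=\Lambda$, because $u$ is then a sum over a box. Now sum over $i$. \qed

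\vskip6pt\noindent{\it Proof of Theorems~\ref{thmE}~(a) and~\ref{thmP}~(a).} By \eqref{stein} and Lemma~\ref{cell},
$$d_W(Z_\lambda,Z)\le C\lambda\big\{\rho^{2d}\lambda^{-3\nu/2}+\delta(L,\rho)(\lambda^{-\nu/2}+\rho^{\g_0}\lambda^{-\nu})\big\}.$$
Take $\rho$ to be a large multiple of $\log\lambda$ in the exponential case, and $\rho=\lambda^{\tau_1/(2d)}$ in the polynomial case. In both cases the first term dominates. \qed

\vskip6pt
The remaining proofs use smoothing. Write $\hat f(t)=\int\e^{\ii t\cdot x}f(x)\,\mathrm{d}x$. Fix an even Schwartz function $\kappa$ such that $0\le\hat\kappa\le1$, $\hat\kappa=1$ on $[-\frac12,\frac12]$, and $\hat\kappa=0$ off $[-1,1]$. Put $\kappa_\theta(x)=\theta\kappa(\theta x)$. Since $\int\kappa=1$ and $\int x\kappa(x)\,\mathrm{d}x=0$,
\begin{equation}\label{ker}
\|(f-f*\kappa_\theta)^{(j)}\|\le C\theta^{j-2}\|f''\|\quad(j=0,1,2),\qquad\|(f*\kappa_\theta)'''\|\le C\theta\|f''\| .
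\end{equation}
Trivially $|\cA g|\le\sigma\|g\|+\sigma^2\|g'\|$. Applying this to $g=f-f*\kappa_\theta$, we obtain
\begin{equation}\label{smooth}
\sigma\,d_W(Z_\lambda,Z)\le\frac C\theta+\sup_{f\in\cF}|\cA(f*\kappa_\theta)|,\qquad\theta\ge1/\sigma .
\end{equation}

\subsection{Proof of Theorem~\ref{thmE} (b)}

Here mixing is exponential, $p>3$, and $r=\lceil K\log\lambda\rceil$ with $K$ a large constant. Applied to blocks, \eqref{id} and Lemma~\ref{ros} already give $d_W(Z_\lambda,Z)\le Cn\sqrt m/\sigma^3$. The next two lemmas gain a further factor $\sqrt{\log r}$. For a centered random vector $W$, we denote by $\tilde W$ a centered Gaussian vector with the same covariance, independent of $(X_i)$.

\begin{lma}\label{joint}(joint normality of nearby blocks)
Fix $J$. There is $b\in(0,1/2)$ such that, for large $r$, the following holds. If $A_1,\dots,A_J$ are distinct blocks lying in a cube of side $r^3$ and $W=m^{-1/2}(S_{A_1},\dots,S_{A_J})$, then
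$$\big|\E\e^{\ii t\cdot W}-\E\e^{\ii t\cdot\tilde W}\big|\le r^{-b},\qquad t\in\R^J,\ |t|\le b\sqrt{\log r}.$$
\end{lma}

\noindent{\it Proof.} All sites below belong to $A=\bigcup_jA_j$. We take $D=r^3$ and $\rho=r^{1/8}$.

\noindent{\em Step (i). Unweighted sums.} For $B\subset A$ put $v_B=\Var S_B$ and $\phi(\theta)=\E\e^{\ii\theta S_B}$. Lemma~\ref{cell}, applied to the real and imaginary parts of $\e^{\ii\theta x}$, gives $|\phi'(\theta)+v_B\theta\phi(\theta)|\le C(m^{5/4}\theta^2+m^{-1})$. Integrating the derivative of $\e^{v_B\theta^2/2}\phi(\theta)$, we find
\begin{equation}\label{clt}
\big|\E\e^{\ii tS_B/\sqrt m}-\e^{-t^2v_B/(2m)}\big|\le C(1+|t|)^3m^{-1/4},\qquad t\in\R .
\end{equation}

\noindent{\em Step (ii). Sums of squares.} We claim that, for $a_i\in[0,1]$,
\begin{equation}\label{lln}
\E\Big|\sum_ia_i(X_i^2-\E X_i^2)\Big|\le Cm^{7/8}.
\end{equation}
The function $g(x)=x^2/(1+x^2/m)$ satisfies $0\le x^2-g(x)\le|x|^3/\sqrt m$, $g(x)^2\le\sqrt m|x|^3$ and $\|g\|_*\le Cm$. If $|i-j|>\rho$, then $\E g(X_i)g(X_j)\le\E X_i^2g(X_j)$, and the right side differs negligibly from $\E X_i^2\,\E g(X_j)$. Thus $\cov(g(X_i),g(X_j))\le Cm^{-1/2}$. For the other $O(m\rho^d)$ pairs the covariance is at most $C\sqrt m$. As the $a_i$ are nonnegative, $\Var\sum_ia_ig(X_i)\le Cm^{13/8}$, and \eqref{lln} follows.

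\noindent{\em Step (iii). Positive weights.} Let $T_0=b_0\sqrt{\log r}$, $\theta=T_0/\sqrt m$ and $t\in[0,T_0]^J$. Form a random set $B$, independent of $(X_i)$, by keeping each $i\in A_j$ independently with probability $w_i=t_j/T_0$. Put $a_i=w_i(1-w_i)$ and $\alpha=\frac12\theta^2\sum_ia_i\E X_i^2\le CT_0^2$.

A Bernoulli$(w)$ variable $\eta$ satisfies $|\E\e^{\ii y(\eta-w)}-\e^{-w(1-w)y^2/2}|\le C|y|^3$. Averaging first over $B$ and then using \eqref{lln}, we get
$$\E\e^{\ii\theta S_B}=\E\big[\e^{\ii t\cdot W}\e^{-\theta^2\sum_ia_iX_i^2/2}\big]+O(T_0^3m^{-1/2})=\e^{-\alpha}\E\e^{\ii t\cdot W}+O(T_0^3m^{-1/8}).$$
Now condition on $B$ instead. The random variable $\theta^2v_B$ has mean $\Var(t\cdot W)+2\alpha$. By \eqref{two}, adding one site to $B$ changes $v_B$ by at most $C$, so $\Var v_B\le Cm$ by the Efron--Stein inequality. Hence \eqref{clt} yields
$$\E\e^{\ii\theta S_B}=\e^{-\alpha}\E\e^{\ii t\cdot\tilde W}+O(T_0^3m^{-1/4}).$$
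If $b_0>0$ is fixed small enough, the characteristic functions of $W$ and $\tilde W$ therefore differ by at most $r^{-1/10}$ on $[0,T_0]^J$.

\noindent{\em Step (iv). Analytic continuation.} By \eqref{clt}, $\E\hat\kappa(W_j/T_0)=\E\hat\kappa(\tilde W_j/T_0)+O(m^{-1/4})$. The variances of the $\tilde W_j$ are bounded, so $\pr(|W|>T_0)\le Cr^{-c}$. Consider the entire function
$$F(z)=\E\big[\e^{\ii z\cdot W}\one_{|W|\le T_0}\big]-\E\e^{\ii z\cdot\tilde W}.$$
For $\beta\in(0,1]$ we have $|F|\le Cr^{-c}$ on $[0,\beta T_0]^J$, and $|F|\le2r^{C\beta}$ on the polydisc of radius $2\beta T_0$. These constants do not depend on $\beta$.

The two-constants theorem \cite[Section 4.3]{Ra} provides an absolute $\omega\in(0,1)$ with this property: an entire function of one variable which is bounded by $M$ on $\{|z|\le2\}$, and by $\epsilon\le M$ on $[0,1]$, is bounded by $\epsilon^\omega M^{1-\omega}$ on $[-1,1]$. Applying it in each variable in turn gives $|F|\le Cr^{C\beta-c\omega^J}$ on $[-\beta T_0,\beta T_0]^J$. A small $\beta$ completes the proof. \qed

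\vskip6pt
Put $s=S/\sqrt m$ and $W_k=(y_k,u_k,v_k)=m^{-1/2}(Y_k,U_k,V_k)$. For $T\ge1$ let $\cB_T$ be the class of bounded continuous functions whose distributional Fourier transform is supported in $[-T,T]$. Each $G\in\cB_T$ satisfies $G=G*\kappa_{4T}$, and hence $\|G'\|\le CT\|G\|$.

\begin{lma}\label{dec}(replacing blocks by independent Gaussians)
There are $b_1>0$ and $\eta\in(0,1/2)$ such that the following holds for $1\le T\le b_1\sqrt{\log r}$. Let $P_k$ be polynomials on $\R^3$ of degree at most $3$ with uniformly bounded coefficients. Let $\ell$ be a linear form with coefficients in $[-1,1]$, and let $G\in\cB_T$. Then
$$\Big|\sum_k\E\big[P_k(W_k)G(s-\ell(W_k))-P_k(\tilde W_k)G(s-\ell(\tilde W_k))\big]\Big|\le CNr^{-\eta}\|G\| .$$
\end{lma}

\noindent{\it Proof.} Fix $q\in(3,4\wedge p)$, and let $b$ be valid in Lemma~\ref{joint} for all $J\le2\cdot7^d$. Put $\epsilon=r^{-b/24}$. Let $P_k^\epsilon$ be $P_k$ with each variable $w_j$ replaced by $\epsilon^{-1}\sin(\epsilon w_j)$. Then $|P_k-P_k^\epsilon|\le C\epsilon^{q-3}(1+|w|^q)$. By Lemma~\ref{ros}, replacing $P_k$ by $P_k^\epsilon$ costs at most $CN\epsilon^{q-3}\|G\|$.

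After this replacement, the identity $G=G*\kappa_{4T}$ bounds the sum by $\|G\|\int\E|\Delta(x)|\,\mathrm{d}x$, where
$$\Delta(x)=\sum_k\big(\Phi_{k,x}(W_k)-\E\Phi_{k,x}(\tilde W_k)\big),\qquad\Phi_{k,x}(w)=P_k^\epsilon(w)\kappa_{4T}(x-\ell(w)).$$
Each $\Phi_{k,x}$ is the Fourier transform of a measure on $\{|t|\le7T\}$ with total variation at most $CT\epsilon^{-3}$. If $b_1$ is small, Lemma~\ref{joint} therefore gives
\begin{align*}
|\E\Phi_{k,x}(W_k)-\E\Phi_{k,x}(\tilde W_k)|&\le CT\epsilon^{-3}r^{-b},\\
|\cov(\Phi_{k,x}(W_k),\Phi_{l,x}(W_l))|&\le CT^2\epsilon^{-6}r^{-b},\qquad8\le|k-l|\le r .
\end{align*}
For the second bound, note that the covariances between $W_k$ and $W_l$ are $O(1/r)$ by \eqref{two}. The joint Gaussian characteristic function thus factorizes up to $O(T^2/r)$.

Partition the indices $k$ into boxes with sides between $r/2$ and $r$, and apply the Cauchy--Schwarz inequality to the sum over each box. This gives $\E|\Delta(x)|\le CNT\epsilon^{-3}r^{-b/2}$, which we use for $|x|\le r^{b/4}$. For larger $|x|$ we use $\int|x|\,\E|\Delta(x)|\,\mathrm{d}x\le CN\epsilon^{-3}$, a consequence of $\int|x||\kappa_{4T}(x-y)|\,\mathrm{d}x\le C(1+|y|)$. Altogether $\int\E|\Delta(x)|\,\mathrm{d}x\le CNTr^{-b/8}$. \qed

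\vskip6pt\noindent{\it Proof of Theorem~\ref{thmE}~(b).} Put $a_k=\E y_k^2$, $a=\sum_ka_k$, $c_k=\E y_ku_k$ and $c_k'=\E y_kv_k$. By \eqref{two}, the sum of $|\E X_iX_j|$ over $i$ in a block and $j$ outside it is $O(r^{d-1})$. Hence
\begin{equation}\label{ck}
|c_k-a_k|+|c_k'-a_k|\le C/r .
\end{equation}
Let $T$ be as in Lemma~\ref{dec}.

\noindent{\em Step (i). Smoothness of the law of $s$.} We claim that
\begin{equation}\label{sm}
a\,|\E g'(s)|\le C\e^{CT^2}Nr^{-\eta}\|g\|,\qquad g\in\cB_T .
\end{equation}
For $G\in\cB_T$, the sum $\sum_k\E y_kG(s-u_k)$ is a negligible multiple of $\|G\|$, by Lemma~\ref{cov} with $D=L$. Gaussian integration by parts gives $\E\tilde y_kG(s-\tilde u_k)=-c_k\E G'(s-\tilde u_k)$. So Lemma~\ref{dec} and \eqref{ck} imply
\begin{equation}\label{sm2}
\Big|\sum_ka_k\E G'(s-\tilde u_k)\Big|\le CNr^{-\eta}\|G\| .
\end{equation}
The function $M(t)=a^{-1}\sum_ka_k\e^{-t^2\E u_k^2/2}$ satisfies $M(t)\ge\e^{-Ct^2}$ and $|M'|\le C$. Define $\Psi$ by $\hat\Psi=\hat\kappa_{4T}/M$. Then
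$$\|\Psi\|_{L^1}\le C(\|\hat\Psi\|_{L^2}+\|\hat\Psi'\|_{L^2})\le C\e^{CT^2}.$$
The function $G=g*\Psi$ belongs to $\cB_T$, and $\sum_ka_k\E G(x-\tilde u_k)=ag(x)$ for all $x$. Thus \eqref{sm2} gives \eqref{sm}.

\noindent{\em Step (ii). The Stein remainder.} Let $f\in\cF$, $\theta=T/\sqrt m$ and $F(x)=(f*\kappa_\theta)(\sqrt m\,x)$. Then $F\in\cB_T$ and $\|F''\|\le Cm/\sigma^2$. By \eqref{id} and Lemma~\ref{cov}~(a),
$$m^{-1/2}\cA(f*\kappa_\theta)=\sum_k\E R_F(s;W_k,c_k)+O(n^{-1}).$$
In view of \eqref{rem}, Lemma~\ref{dec} with $G=F''$ lets us replace $W_k$ by $\tilde W_k$ at a cost of $CNr^{-\eta}\|F''\|$. For fixed $x$, \eqref{id} and Gaussian integration by parts give
$$\E R_F(x;\tilde W_k,c_k)=c_kg_k'(x)-c_k'\bar g_k'(x),$$
where
$$g_k(x)=\E F(x-\tilde u_k)-F(x),\qquad\bar g_k(x)=\E(u_kv_k)\,\E F''(x-\tilde v_k).$$
Both functions belong to $\cB_T$ and are bounded by $C\|F''\|$. By \eqref{ck}, replacing $c_k$ and $c_k'$ by $a_k$ costs at most $CNT\|F''\|/r$ in total. Now \eqref{sm} yields
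$$|\cA(f*\kappa_\theta)|\le C\e^{CT^2}r^{-\eta}\,n\sqrt m/\sigma^2 .$$

\noindent{\em Step (iii). Conclusion.} Take $T=b_2\sqrt{\log r}$, with $b_2\le b_1$ so small that $\e^{CT^2}\le r^{\eta/2}$. By \eqref{smooth} and $\sigma^2\le Cn$,
$$d_W(Z_\lambda,Z)\le C\frac{\sqrt m}{T\sigma}+Cr^{-\eta/2}\frac{n\sqrt m}{\sigma^3}\le C\frac{r^{d/2}}{\sqrt{\log r}}\,\frac n{\sigma^3}.$$
This is the assertion. \qed

\subsection{Proofs of parts (c)}

Assume $p>4$ and fast mixing. Let $r\ge C_0\log L$ and $\delta=\delta(L,r)$, and put
$$Q_k=Y_kU_k-\E Y_kU_k,\qquad\Theta=\sum_kQ_k .$$
Lemma~\ref{cov}~(a) bounds $\E Y_kf(S-U_k)$, $\E Y_k(S-U_k)$ and $\E Q_kf'(S-V_k)$. Expand $f(S-U_k)$ and $f'(S-V_k)$ about $S$, and bound the Taylor remainders by Lemma~\ref{ros} with $q=4$. Summing over $k$ gives
\begin{align}
\cA f&=\E[\Theta f'(S)]-\frac12\sum_k\E[Y_kU_k^2f''(S)]+O\big(nm\|f'''\|+n\delta\|f\|_*\big),\label{T1}\\
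\E[\Theta f'(S)]&=\sum_k\E[Q_kV_kf''(S)]+O\big(nm\|f'''\|+nr^{\g_0}\delta\|f'\|_*\big).\label{T2}
\end{align}

\noindent{\it Proof of Theorems~\ref{thmE}~(c) and~\ref{thmP}~(c).} Take $r=\lceil K\log\lambda\rceil$ with $K$ large in the exponential case, and $r=\lceil L^\varepsilon\rceil$ in the polynomial case. Covariances at distance $r$ are then negligible with $D=L$. Let $f$ and its first three derivatives be bounded by a constant. Call a quantity \emph{small} if it is $O(m^2\|f'''\|+n^{-2})$. We show that the $k$th terms of the sums in \eqref{T1} and \eqref{T2} differ by a small quantity.

Since $\E Y_kf''(S-U_k)$ is negligible, $m\E Y_kf''(S)$ is small. Next put
$$\omega(k,l,l')=\E[Y_kY_lY_{l'}f''(S)].$$
We claim that this is small when $|k-l|\ge2$ and $|k-l'|\ge2$. Write $S^{(k)}=S-\sum_{|k'-k|\le1}Y_{k'}$. If $l\ne l'$, then $\omega(k,l,l')$ differs by a small quantity from
$$\E Y_k\big[f(S^{(k)})-f(S^{(k)}-Y_l)-f(S^{(k)}-Y_{l'})+f(S^{(k)}-Y_l-Y_{l'})\big],$$
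and each of these four terms is negligible. If $l=l'$, then it differs by a small quantity from
$$\E\big[(Y_l^2-\E Y_l^2)\big(f'(S^{(l)})-f'(S^{(l)}-Y_k)\big)\big]+\E Y_l^2\;\E Y_kf''(S).$$
The first term is negligible and the second is small. This proves the claim.

Call a triple connected if each entry is within distance $1$ of another entry. By symmetry, $\omega$ is small on all other triples. A connected triple $(k,l,l')$ has $|l-k|\le2$ and $|l'-k|\le2$. Hence, up to small quantities, both $\E[Y_kU_k^2f''(S)]$ and $\E[Q_kV_kf''(S)]$ equal the sum of $\omega$ over the connected triples with first entry $k$. Combining \eqref{T1} and \eqref{T2},
$$\cA f=\tfrac12\E[\Theta f'(S)]+O\big(nm\|f'''\|+n^{-1}\big).$$

Since $2Y_lU_l=U_l^2+Y_l^2-(U_l-Y_l)^2$, Lemma~\ref{cov}~(b) with $q=4$ shows that $\E Q_kQ_l$ is negligible for $|k-l|\ge6$. So $\|\Theta\|_2^2\le CNm^2\le Cnm$.

We may assume $\sigma^2\ge\sqrt{nm}$, as otherwise the assertion follows from $d_W(Z_\lambda,Z)\le2$. Use \eqref{smooth} with $\theta=\sigma/\sqrt{nm}$. Together with \eqref{ker}, it gives
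$$\sigma\,d_W(Z_\lambda,Z)\le C\left(\frac1\theta+\frac{\sqrt{nm}}\sigma+\frac{nm\theta}{\sigma^2}\right)\le C\frac{\sqrt{nm}}\sigma .$$
Both assertions follow. \qed

\subsection{Proof of Theorem~\ref{thmP} (b)}

\begin{lma}\label{cubic}(cancellation in cubic sums)
Let $p>6$ and $\varepsilon\in(0,1)$, and assume fast mixing. If $r^7\le L$, then
$$\E\Big|\sum_kY_kU_k^2\Big|+\E\Big|\sum_kQ_kV_k\Big|\le Cnr^\varepsilon .$$
\end{lma}

\noindent{\it Proof.} We may assume that $r$ is large. By \eqref{two}, a linear form in the $X_i$ with coefficients $O(m)$ has $L^2$ norm at most $Cm\sqrt n\le Cn$. So we may replace $Q_k$ by $Y_kU_k$. Each summand is then a product $S_AS_{A'}S_{A''}$ of sums over three boxes near block $k$. With $\Xi_B=\sum_{i\in B}X_i^2$, it equals
$$\sum_{\substack{(i,i',i'')\in A\times A'\times A''\\ i,i',i''\text{ distinct}}}X_iX_{i'}X_{i''}+\Xi_{A\cap A'}S_{A''}+\Xi_{A\cap A''}S_{A'}+\Xi_{A'\cap A''}S_A-2\sum_{i\in A\cap A'\cap A''}X_i^3 .$$

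Put $\rho=r^{\varepsilon/(2d)}$. By Lemma~\ref{cov}~(b), each $\Xi$ here has variance at most $Cm\rho^d$. Replacing the $\Xi$'s by their means therefore costs $Cn\rho^{d/2}$ in $L^1$, after summing over $k$, and leaves a linear form as above. The cubes and the triples of diameter at most $2\rho$ contribute at most $Cn\rho^{2d}=Cnr^\varepsilon$.

Let $\zeta_k$ be the sum over the remaining triples, so that $\|\zeta_k\|_2\le Cm^3$. In each such triple, one site is more than $\rho$ away from both of the others. If $8\le|k-l|\le r^6$, then $\E\zeta_k\zeta_l$ is thus a sum of $O(m^6)$ terms $\E[X_i\prod_{j\in I}X_j]$, where $I$ consists of five distinct sites at distance more than $\rho$ from $i$. Now
$$5!\prod_{j\in I}X_j=\sum_{B\subset I}(-1)^{5-\card(B)}S_B^5 .$$
So $\E\zeta_k\zeta_l$ is negligible, by Lemma~\ref{cov}~(b) with $q=6$ and $D=Cr^7$. Partition the indices $k$ into at most $CNm^{-6}$ boxes with sides at most $r^6$. The sum of the $\zeta_k$ over one box has $L^2$ norm at most $Cm^6$. Hence $\E|\sum_k\zeta_k|\le CN$. \qed

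\vskip6pt\noindent{\it Proof of Theorem~\ref{thmP}~(b).} Put $h=n^{\tau_*}$, so that $L^{\g_0}=h^{2\g_2/d-1}$. We prove that $d_W(Z_\lambda,Z)\le Cnh/\sigma^3$. Since $\sigma^2\le Cn$, we may assume $h\le\sigma$. By \eqref{smooth}, it suffices to show that
\begin{equation}\label{goal}
|\cA(f*\kappa_{1/h})|\le Cnh/\sigma^2,\qquad f\in\cF .
\end{equation}

Let $\theta_j=2^{-j}/h$, and let $J$ be the largest $j$ with $\theta_j\ge1/\sigma$. Write $f*\kappa_{1/h}=\sum_{j=0}^Jf_j$, where $f_J=f*\kappa_{\theta_J}$ and $f_j=f*(\kappa_{\theta_j}-\kappa_{\theta_{j+1}})$ for $j<J$. By \eqref{ker}, and by the definition of $\cF$ when $j=J$,
$$\|f_j^{(l)}\|\le C\theta_j^{l-2}\sigma^{-2},\qquad l=0,1,2,3 .$$
For $f_j$ we use blocks of side $r=\lceil h^{2/d}2^{3j/\g_2}\rceil$. If $\g_2\ge6d$, then
\begin{equation}\label{scale}
\delta(L,r)\theta_j^{-2}\le h2^{-j},\qquad m\theta_j\le Ch2^{-j/2}.
\end{equation}
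Since $2^j\le C\sqrt n$, we also have $r\le Ch^{2/d+3/\g_0}$, and this exponent does not depend on $\g_2$. We can therefore fix $\varepsilon=\varepsilon(d,\g_0)\in(0,1)$ with $r^\varepsilon\le Ch^{1/2}$. Moreover, if $\g_2$ is large, then $r^7\le L$ and $m\vee r^{\g_0}\le n^{1/4}$ for large $\lambda$.

Put $E_j=n\sigma^{-2}(h2^{-j/2}+h^{1/2})$. By \eqref{T1}, \eqref{scale} and Lemma~\ref{cubic},
$$|\cA f_j|\le|\E\Theta f_j'(S)|+CE_j .$$
If $\theta_j\le n^{-1/4}$, then $r^{\g_0}\theta_j\le1$, and \eqref{T2} gives $|\E\Theta f_j'(S)|\le CE_j$ in the same way.

If $\theta_j>n^{-1/4}$, we use instead that $\E Q_kQ_l$ is negligible, with $D=L$, when $|k-l|>L^{1/4}$. Thus $\|\Theta\|_2^2\le CNn^{1/4}m^2\le Cn^{3/2}$, and
$$|\E\Theta f_j'(S)|\le Cn^{3/4}\theta_j^{-1}\sigma^{-2}\le CE_j .$$
Finally, $J\le C\log n\le Ch^{1/2}$. Summing the $E_j$ gives \eqref{goal}. \qed

\section{Examples and the proof of Theorem~\ref{thmL}}

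In each example we fix a ground process and, for every large integer $\lambda$, specify the joint law of the scores of its points in $\Gamma_\lambda$. This defines a model in the sense of Section~1.1. Indeed, generate the scores for different integers independently given $\cP$, let $M_x$ be the sequence of scores of $x$, and let $\xi$ read off the coordinate $\lfloor\lambda\rfloor$. Unspecified scores are zero. It is enough to consider integer $\lambda$.

Two of the examples are built from lattice fields, in the following way. Let $\Pi$ be a unit Poisson process on $\R^d\times(0,\infty)$. Let $\cP^*$ consist of those $x$ for which some $(x,t)\in\Pi$ is the lowest point of $\Pi$ above some open axis-parallel unit cube. This process is simple and stationary, and it meets every such cube. Its restrictions to sets more than $2\sqrt d$ apart are independent. To check moments, divide $[-2,2]^d$ into cubes of side $1/3$, and let $t^*$ be the largest height of the lowest points above them. Then $t^*$ has an exponential tail, and $\card(\cP^*\cap\Gamma_1)\le\Pi(\Gamma_1\times(0,t^*])$ has all moments.

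Given a cubic array of unit cells in $\Gamma_\lambda$ and a centered random vector $(X_i)$ independent of $\cP^*$, give the score $X_i$ to the lexicographically first point of $\cP^*$ in cell $i$. The Palm moments of the score are bounded by the moments of the $X_i$. We have $S_A=\sum_{i\in I_A}X_i$ for a random set $I_A$ of cells meeting $A$. If $d(A,B)\ge10\sqrt d$, then $I_A$, $I_B$ and $(X_i)$ are independent, and $I_A,I_B$ are at lattice distance at least $2$. So $\cov(S_A^j,g(S_B))$ is an average of the lattice covariances $\cov(S_I^j,g(S_{I'}))$ over the possible values $(I,I')$ of $(I_A,I_B)$.

\subsection{The logarithmic factor: proof of (a)}

We need a block law which satisfies the mixing condition exactly, and whose sum has a characteristic function vanishing at a low frequency. Let $|\cdot|_2$ be the Euclidean norm and $\one=(1,\dots,1)$.

\begin{lma}\label{block}(a block law with an early Fourier zero)
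Let $\theta=(40\log m/m)^{1/2}$. For large $m$ there is a probability density $\pi$ on $\R^m$ whose coordinates have moments of each order bounded uniformly in $m$, such that $\hat\pi(\theta\one)=0$ and $\hat\pi(2\theta\one)=o(1)$. Moreover, for each $s\in\R$ and $B\subset\{1,\dots,m\}$,
\begin{equation}\label{jet}
\hat\pi(s\one_B+u)=\hat\pi(s\one_B)(1-|u|_2^2/2)+O(|u|_2^3)
\end{equation}
as $u\to0$ through vectors vanishing on $B$.
\end{lma}

\noindent{\it Proof.} Let $\varphi$ be the standard normal density, and let $\psi$ be the density of the equal mixture of $N(0,1/2)$ and $N(0,3/2)$. Then $\psi(x)\ge c(1+|x|)^{18}\varphi(x)$. Put
$$\pi_0(x)=\binom m6^{-1}\sum_{\card(I)=6}\ \prod_{i\in I}\psi(x_i)\prod_{i\notin I}\varphi(x_i).$$
This is a mixture of product laws with means $0$ and variances $1$, so it satisfies \eqref{jet}.

Next write $q_k=\sum_it_i^k$ and $\Delta=q_3^3-q_1q_4^2$, and define
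$$P(t)=q_4^4+\theta q_4^2\Delta+\tfrac12\theta^2\Delta^2,\qquad G(t)=\e^{\theta q_1}P(t).$$
We claim that $G(s\one_B+u)=G(s\one_B)+O(|u|_2^3)$. This is clear if $s\one_B=0$. Otherwise $q_4>0$ and $\Delta=0$ at $s\one_B$, so $w:=\Delta/q_4^2$ is $O(|u|_2)$ at $s\one_B+u$. There,
$$G=q_4^4\e^{\theta q_1}\big(1+\theta w+\tfrac12\theta^2w^2\big)=q_4^4\exp(\theta q_3^3/q_4^2)+O(|u|_2^3).$$
Since $u$ vanishes on $B$, it changes $q_3$ and $q_4$ only by $O(|u|_2^3)$. This proves the claim.

Define $\varrho$ by
$$\hat\varrho(t)=\tfrac12\e^{-(|t|_2^2+m\theta^2)/2}\big(G(t)+G(-t)\big).$$
Then $\varrho$ is real, has integral $0$, and satisfies \eqref{jet}. Note that $\hat\varrho$ is the even part of $P(t)\e^{-|t-\theta\one|_2^2/2}$. So $\varrho$ is the even part of $P(\ii\nabla)\prod_i\e^{-\ii\theta x_i}\varphi(x_i)$. The polynomial $P$ is a sum of $O(m^6)$ monomials with bounded coefficients, each of degree at most $18$ in at most six variables. It follows that $|\varrho|\le Cm^{12}\pi_0$.

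Finally,
$$0<\hat\pi_0(\theta\one)\le\e^{-(m-6)\theta^2/2}\le Cm^{-20},\qquad\hat\varrho(\theta\one)=\e^{-m\theta^2}\cosh(m\theta^2)(m\theta^4)^4\ge m^{-4}.$$
Put $\pi=\pi_0-\epsilon\varrho$, where $\epsilon=\hat\pi_0(\theta\one)/\hat\varrho(\theta\one)\le Cm^{-16}$. Then $|\pi-\pi_0|\le Cm^{-4}\pi_0$, and all the assertions follow. \qed

\vskip6pt
Let $r=\lfloor\log\lambda\rfloor$ and $m=r^d$. Place in $\Gamma_\lambda$ a cubic array of $N=\lfloor\lambda^{1/d}/r\rfloor^d$ blocks, each a cube of $m$ unit cells. Under $\pr_0$ let the blocks of $(X_i)$ be independent with density $\pi$. With $S=\sum_iX_i$, define
$$\mathrm{d}\pr=(1+\sin\theta S)\,\mathrm{d}\pr_0 .$$
Since $\hat\pi(\theta\one)=0$, this is a probability measure, and it coincides with $\pr_0$ once any single block is integrated out. In particular, under $\pr$ the $X_i$ are centered and uncorrelated, with variance $1$ and bounded moments. So $\sigma_\lambda^2=Nm\sim\lambda$.

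Property \eqref{jet} passes to products. Take $u$ proportional to $\one_I$ and use uniqueness of Fourier transforms. For disjoint $I,I'$ this gives
$$\E_0[S_I\mid S_{I'}]=0,\qquad\E_0[S_I^2\mid S_{I'}]=\card(I).$$
Hence the lattice covariances vanish under $\pr$ whenever $I\cup I'$ misses a block.

Let $A,B$ both meet the array and satisfy \eqref{sep} with $\g_3=10d^{3/2}$. Suppose that $A\cup B$ meets every block. Then one of the two sets has diameter at least $c\lambda^{1/d}$, so $d(A,B)>2\sqrt d\,r$ by \eqref{sep}. But some block meeting $A$ is equal or adjacent to a block meeting $B$, so $d(A,B)\le2\sqrt d\,r$, a contradiction. Thus a block is missed, and the left side of \eqref{mix} is zero.

On the other hand,
$$\E\sin\theta S=\E_0\sin^2\theta S=\tfrac12\big(1-\hat\pi(2\theta\one)^N\big)\to\tfrac12,$$
whereas $\E\sin(\theta\sigma_\lambda Z)=0$. Therefore $d_W(Z_\lambda,Z)\ge(\frac12-o(1))/(\theta\sigma_\lambda)$, which is the claimed order. \qed

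\subsection{The polynomial loss: proof of (b)}

Under $\pr_0$ let $\cP$ be a unit Poisson process, and let the scores be independent symmetric signs. Put $\theta=\lambda^{-\tau_*}$ and $\mathrm{d}\pr=(1+\sin\theta H_\lambda)\,\mathrm{d}\pr_0$. By symmetry, $\cP$ is still a unit Poisson process under $\pr$.

Write $H_A=H_{\lambda,A}$ and $u=1-\cos\theta$. Since $\tau_*<1/2$, the quantity $\lambda u$ grows like a positive power of $\lambda$. Let $A,B$ meet $\Gamma_\lambda$ in sets of positive volumes $a,b$, and let $\rho=d(A,B)>0$. We have $\E_0\e^{\ii\theta H_A}=\e^{-au}$. For $F_1=H_A$ and $F_2=H_A^2-a$, differentiation in $\theta$ gives
$$\E_0F_1\e^{\ii\theta H_A}=\ii a\sin\theta\,\e^{-au},\qquad\E_0F_2\e^{\ii\theta H_A}=-(au+a^2\sin^2\theta)\e^{-au}.$$
Both are at most $C\theta(1+a)^{3/2}\e^{-au/2}$ in modulus.

Sums over disjoint sets are independent under $\pr_0$, and $\E_0F_j=0$. Hence $\E H_A=a\sin\theta\,\e^{-\lambda u}$ and $\E H_AH_B=0$. Since $\rho\le\sqrt d\,\lambda^{1/d}$, this settles the case $g(x)=x$. Likewise, for $\|g\|\le1$ we have $|\E F_jg(H_B)|\le C\theta(1+a)^{3/2}\e^{-(\lambda-b)u/2}$. This includes $g\equiv1$, and $|\E H_A|\le1$, so
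$$|\cov(S_A^j,g(S_B))|\le C\theta(1+a)^{3/2}\e^{-(\lambda-b)u/2},\qquad j=1,2 .$$

If $b<\lambda/2$, the right side decays faster than any power of $\lambda$, which suffices. Otherwise $\diam(B)\ge c\lambda^{1/d}$. Some point of $\Gamma_\lambda$ lies at distance $\rho/2$ from $A$, and the open ball of radius $\rho/2$ around it misses $B$. So $\lambda-b\ge c\rho^d$, and
$$\theta\e^{-(\lambda-b)u/2}\le C\theta(\theta^2\rho^d)^{-\g_2/d}=C\lambda^{\g_0/d}\rho^{-\g_2}\le C\diam(B)^{\g_0}\rho^{-\g_2}.$$
As $\g_0\ge3d/2$, we also have $(1+a)^{3/2}\le C(\diam(A)^{\g_0}\vee1)$. Polynomial mixing follows.

Finally, $\E H_\lambda^2=\lambda$ and $\E H_\lambda\to0$, while $\E\sin\theta H_\lambda=\frac12(1-\e^{-\lambda(1-\cos2\theta)})\to\frac12$. As before, $d_W(Z_\lambda,Z)\ge c/(\theta\sqrt\lambda)$. \qed

\subsection{Rare clusters: proof of (c)}

For $j\ge1$ put $\ell_j=2^j$, $N_j=2^{d\ell_j}$, $\lambda_j=\lceil N_j^{p_1}\rceil$ and $w_j=j^{-2p_1}$. Take a Poisson process of intensity $\mu_j=w_j/(\lambda_j\ell_j^d)$, and attach to each of its points a translate of the grid $2^{-\ell_j}\Z^d\cap[0,\ell_j)^d$. Call the resulting process $\cP_j$. Let $\cP$ be the independent superposition of all the $\cP_j$ and a unit Poisson process $\cP_0$.

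The count $\card(\cP_j\cap\Gamma_1)$ is at most $2^dN_j$ times a Poisson variable of mean at most $2^dw_j/\lambda_j$. Its $L^{p_1}$ norm is thus $O(j^{-2})$, and the first part of \eqref{mom} holds.

Fix $\nu\in(0,1]$, and give the points of $\cP_0$ independent $N(0,\lambda^{\nu-1})$ scores. When $\lambda=\lambda_j$, also give each point of $\cP_j$ the score $\lambda_j^{1/p}/N_j$. Since $p_2/p-1=(p_2-1)/p_1$, these points contribute at most
$$C(w_jN_j/\lambda_j)(\lambda_j^{1/p}/N_j)^{p_2}\le Cw_j$$
to the Palm moment. So \eqref{mom} holds, and $\sigma_\lambda^2\ge\lambda^\nu$.

If $\lambda$ is not one of the $\lambda_j$, sums over disjoint sets are independent. Now let $\lambda=\lambda_j$ and drop the index $j$, so that $\ell\asymp\log\lambda$ and $w=(\log\lambda)^{-o(1)}$. A whole cluster has total score $a=\lambda^{1/p}\ell^d$. Write $S_A=S_A^0+S_A^1$ for the contributions of $\cP_0$ and of the clusters. Then
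$$\Var S_A^0\le\Vol(A),\qquad\Var S_A^1\le\mu a^2\Vol(A)\le C\e^{-c\ell}\Vol(A).$$
If $d(A,B)>\sqrt d\,\ell$, then $S_A$ and $S_B$ are independent. Otherwise we use that $S_A^0$ is independent of $S_B$. For $k=1,2$ and $g\in\cF_k$, the Cauchy--Schwarz inequality gives
$$|\cov(S_A^k,g(S_B))|=|\cov(S_A^k-(S_A^0)^k,g(S_B))|\le C\Vol(A)\Vol(B)\e^{-c\ell}.$$
This proves exponential mixing.

The clusters contribute a variance of order $\mu\lambda a^2=w\ell^d\lambda^{2/p}$ to $H_\lambda$, and a mean $w\lambda^{1/p}$. The probability that one of them meets $\Gamma_\lambda$ tends to $0$. So for $\nu=2/p$ we have $Z_{\lambda_j}\to0$ in probability, which proves the first assertion.

If $p=3$ and $\nu>2/3$, then $\sigma_\lambda^2\sim\lambda^\nu$ and $a/\sigma_\lambda\to0$. The variable $Z_\lambda$ is centered compound Poisson, and its L\'evy measure $\Upsilon$ satisfies $\int x^2\,\mathrm{d}\Upsilon=1$. Hence $\E\e^{\ii Z_\lambda}$ has modulus at least $\e^{-1/2}$ and argument $\int(\sin x-x)\,\mathrm{d}\Upsilon$. The Gaussian scores contribute nothing to this integral, and the cluster jumps lie in $[0,a/\sigma_\lambda]$. So the argument tends to $0$, and its absolute value is of order $\mu\lambda(a/\sigma_\lambda)^3$. We conclude that
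$$d_W(Z_\lambda,Z)\ge|\E\sin Z_\lambda|\ge c\,w\ell^{2d}\lambda^{1-3\nu/2},$$
as required. \qed

\subsection{A non-normal limit: proof of (d)}

Use $n=L^d$ unit cells, with $L=\lfloor\lambda^{1/d}\rfloor$, and put $s^2=n^\nu$. Let $\Sigma$ be the graph Laplacian of the grid $\{1,\dots,L\}^d$ plus $s^2/n$ times the identity. Under $\pr_0$ let $X\sim N(0,\Sigma)$, and put $\phi=\Sigma^{-1}X$. Then $S=\sum_iX_i$ has variance $s^2$. The average of the $\phi_i$ is $\bar\phi=S/s^2$, and $\phi-\bar\phi\one$ is independent of $S$.

The Laplacian has an orthonormal cosine eigenbasis, indexed by $k\in\{0,\dots,L-1\}^d$, with entries $O(n^{-1/2})$ and eigenvalues at least $|k|_2^2/L^2$. So the covariance matrix of $\phi-\bar\phi\one$ has norm at most $L^2$. Since $d\ge3$, the variances $v_i=\Var\phi_i$ are bounded. Define
$$\chi(x,v)=\tfrac32-2\e^{v/2}\cos x+\tfrac12\e^{2v}\cos2x,\qquad\Psi=\frac1n\sum_i\chi(\phi_i,v_i),\qquad D_1=1+\frac{s^4}3\Psi .$$
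Since $\cov(\phi_i,X_j)=\one_{i=j}$,
\begin{equation}\label{cf}
\E_0[D_1\e^{\ii t\cdot X}]=\e^{-t\cdot\Sigma t/2}\Big(1+\frac{s^4}{3n}\sum_i(\cosh t_i-1)^2\Big).
\end{equation}

The function $D_1$ is almost a density. Indeed, $\E_0[\Psi\mid S]=\chi(\bar\phi,s^{-2})$. Minimizing a quadratic in $\cos x$ shows that
$$\chi(x,v)\ge\tfrac32-\tfrac12\e^{2v}-\e^{-v}\ge-2v^2$$
for small $v$. Also, $\Psi$ is $Cn^{-1/2}$-Lipschitz in $\phi$ for the Euclidean norm. Gaussian concentration, conditionally on $S$, therefore gives
$$\pr_0(D_1<0)\le\exp(-cs^{-8}L^{d-2})\le\e^{-L},$$
because $d-2-4\nu d>1$. Let $\pr$ have density $D=D_1^+/\E_0D_1^+$ with respect to $\pr_0$. As $|D_1|\le Cs^4$, we have $\|D-D_1\|_{L^2(\pr_0)}\le C\e^{-L/3}$. Under $\pr$ the $X_i$ are centered by symmetry. By \eqref{cf} they have bounded moments, and $\sigma_\lambda^2\sim s^2$.

Let $I,I'$ be at lattice distance at least $2$. In \eqref{cf} take $t=u\one_I+u'\one_{I'}$, and expand to second order in $u$. By uniqueness of Fourier transforms,
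$$\E_0[D_1S_Ig(S_{I'})]=0,\qquad\E_0[D_1(S_I^2-\one_I\cdot\Sigma\one_I)g(S_{I'})]=0 .$$
Under $\pr$ the lattice covariances are consequently $O(\e^{-L/4})$. Two sets meeting the array are at distance at most $\sqrt d\,L$, so exponential mixing holds. Finally, \eqref{cf} gives $\E\e^{\ii tZ_\lambda}\to\e^{-t^2/2}(1+t^4/12)$, and this is not a normal characteristic function. \qed

\end{document}
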